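# A short proof of Ornstein's mixing criterion for W\*-dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvenhage extended Ornstein's criterion for strong mixing to von Neumann algebras with a faithful normal invariant state. His proof uses Tomita–Takesaki theory, maximal C\*-tensor products and extremal invariant states. We derive the theorem from one Cauchy–Schwarz inequality by two substitutions, using none of these tools. The proof also shows that, if the constant in the criterion is $k$, then only the first $\lfloor k\rfloor$ powers of the automorphism need to be ergodic. Our single lemma also yields Duvenhage's disjointness theorems for ergodicity and weak mixing.

## 1. Statement and background

A *system* $\mathbf A=(A,\mu,\alpha)$ consists of a von Neumann algebra $A$, a faithful normal state $\mu$, and an action $\alpha$ of a group $G$ by $\mu$-preserving $*$-automorphisms. We assume neither traciality nor separability.

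We work in the GNS representation, with inner products linear in the second variable. Thus $A\subset B(H)$ and $\mu(a)=\langle\Omega,a\Omega\rangle$. The unit vector $\Omega$ is cyclic and separating for $A$, and hence also for the commutant $A'$. The unitaries $U_g a\Omega=\alpha_g(a)\Omega$ fix $\Omega$ and satisfy $U_gaU_g^*=\alpha_g(a)$.

An *eigenvector* with *eigenvalue* $\chi$ is a vector $x\ne0$ such that $U_gx=\chi(g)x$ for all $g$. The system is *ergodic* if the only fixed elements of $A$ are the scalars. It is *weakly mixing* if the eigenvectors span only $\mathbb C\Omega$, or equivalently, if $\Omega^\perp$ contains no eigenvector.

For $G=\mathbb Z$ we write $\alpha=\alpha_1$ and $U=U_1$. The system is *strongly mixing* if $\mu(\alpha^n(a)b)\to\mu(a)\mu(b)$ for all $a,b\in A$. Put $\tilde\mu(b)=\langle\Omega,b\Omega\rangle$ for $b\in A'$. The *graph joinings* are the states on the algebraic tensor product $A\odot A'$ given by
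$$
\Delta_n(a\otimes b)=\langle\Omega,\alpha^n(a)\,b\,\Omega\rangle .
$$

**Theorem A.** *Let $G=\mathbb Z$, and suppose that for some $k>0$,*
$$
\limsup_{n\to\infty}\Delta_n(c^*c)\le k\,(\mu\odot\tilde\mu)(c^*c)\qquad\text{for all }c\in A\odot A'. \tag{O}
$$
*Suppose also that either $\alpha^m$ is ergodic for every integer $1\le m\le k$, or $\mathbf A$ is weakly mixing. Then $\mathbf A$ is strongly mixing.*

### Previous results

For measure-preserving transformations the criterion is due to Ornstein [O, Theorem 2.1]. See de la Rue [R, Theorem 4.3] for its treatment by joinings.

Duvenhage [D2, Theorem 5.3] proved Theorem A with "every $m\ge1$" in place of "$1\le m\le k$". His proof has two parts.

1. To obtain weak mixing, he constructs a small, almost recurrent spectral projection $P$ of a unitary eigenoperator. He shows that the modular group fixes $P$, and tests (O) on $P\otimes JPJ$, where $J$ is the modular conjugation [D2, Lemma 5.2].
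2. To obtain strong mixing, he extends joinings to the maximal C\*-tensor product and takes a cluster point of $(\Delta_n)$ [D2, Propositions 4.1 and 4.2]. He then proves that the product system is weakly mixing, and identifies the cluster point by extremality of the product state.

I know of no other proof of the noncommutative theorem. Bannon, Cameron and Mukherjee [BCM] later characterized ergodicity, weak mixing and mixing through a different notion of joining, whose definition includes invariance under the modular groups.

### What is new

The contribution is the proof in Section 3, together with the weakened ergodicity hypothesis. The idea is to apply Cauchy–Schwarz to (O) first. The commutant then enters only through the vectors $b\Omega$, which can be replaced by arbitrary vectors of $H$. Each of the two parts above becomes a single substitution in the resulting inequality.

The division into two parts is classical. The lemma in Section 2 is also known in substance: for ergodic systems see Størmer [S, Theorem 2.5]. We prove it by the minimal-norm argument of Alaoglu and Birkhoff [AB], in the spirit of Kovács and Szűcs [KS]. The final integral in Section 3 is the computation behind Wiener's lemma.

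Beyond the GNS setting and elementary Hilbert space and measure theory, the proof uses two textbook facts: weak operator compactness of the closed balls of a von Neumann algebra, and the spectral theorem for one unitary operator.

## 2. Eigenvectors give eigenoperators

In this section $G$ is any group. Theorem A needs only the case $M=A$ and $G=\mathbb Z$.

**Lemma.** *Let $M$ be $A$ or $A'$. If $\Omega^\perp$ contains an eigenvector $x$ with eigenvalue $\chi$, then there is a nonscalar $u\in M$ with $U_guU_g^*=\chi(g)u$ for all $g$.*

*Proof.* Since $M\Omega$ is dense, the convex set
$$
C=\{b\Omega:\ b\in M,\ \|b\|\le r,\ \langle x,b\Omega\rangle=1\}
$$
is nonempty for large $r$. It is weakly compact, so it has a unique element $u\Omega$ of least norm, with $u\in M$.

Each unitary $\overline{\chi(g)}U_g$ fixes $x$ and sends $b\Omega$ to $\overline{\chi(g)}U_gbU_g^*\Omega$. It therefore maps $C$ into $C$, and so fixes $u\Omega$. Since $\Omega$ is separating, $U_guU_g^*=\chi(g)u$. Finally, $u$ is not a scalar, because $\langle x,u\Omega\rangle=1$ while $\langle x,\Omega\rangle=0$. ∎

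## 3. Proof of Theorem A

**The inequality.** For all $a_1,\dots,a_N\in A$ and $y_1,\dots,y_N\in H$,
$$
\limsup_{n\to\infty}\Big|\sum_{j=1}^N\langle U^na_j^*\Omega,\,y_j\rangle\Big|^2
\;\le\; k\,\Big\|\sum_{j=1}^N a_j\Omega\otimes y_j\Big\|_{H\otimes H}^2. \tag{1}
$$

To see this, first let $y_j=b_j\Omega$ with $b_j\in A'$, and put $c=\sum_j a_j\otimes b_j$. The sum on the left is $\Delta_n(c)$, and the squared norm on the right is $(\mu\odot\tilde\mu)(c^*c)$. So (1) follows from (O) and the Cauchy–Schwarz inequality $|\Delta_n(c)|^2\le\Delta_n(c^*c)$. The general case follows because $A'\Omega$ is dense and both sums depend continuously on the $y_j$, uniformly in $n$.

**First substitution: $\mathbf A$ is weakly mixing.** We may assume that $\alpha^m$ is ergodic for $1\le m\le k$. Taking $c=1$ in (O) gives $k\ge1$, so $\alpha$ itself is ergodic.

Suppose that $\Omega^\perp$ contains an eigenvector of $U$, with eigenvalue $\lambda$. The Lemma gives a nonscalar $u\in A$ with $\alpha(u)=\lambda u$. Both $u^*u$ and $uu^*$ are fixed by $\alpha$, so both equal $\|u\|^2 1$. After rescaling, $u$ is unitary.

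Let $N=\lfloor k\rfloor+1$. For $1\le m<N$ we have $\lambda^m\ne1$, since $\alpha^m$ does not fix $u$. Thus $u\Omega,\dots,u^N\Omega$ are unit eigenvectors with distinct eigenvalues $\lambda,\dots,\lambda^N$, and so they are orthonormal. Substituting $a_j=u^{-j}$ and $y_j=u^j\Omega$ in (1) gives
$$
\limsup_{n\to\infty}\Big|\sum_{j=1}^N\lambda^{-nj}\Big|^2\le kN .
$$
Since $|\lambda|=1$, we have $\lambda^n\to1$ along a subsequence, so the left side equals $N^2$. Hence $N\le k$, a contradiction.

**Second substitution: $\mathbf A$ is strongly mixing.** Let $a,b\in A$ with $\mu(a)=0$. Substitute $a_j=\alpha^j(a)$ and $y_j=U^jb\Omega$ in (1). Every term on the left equals $\langle U^na^*\Omega,b\Omega\rangle=\mu(\alpha^n(a)b)$. Dividing by $N^2$ gives, for every $N$,
$$
\begin{aligned}
\limsup_{n\to\infty}|\mu(\alpha^n(a)b)|^2
&\le k\,\Big\|\frac1N\sum_{j=1}^N U^ja\Omega\otimes U^jb\Omega\Big\|^2\\
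&=k\iint\Big|\frac1N\sum_{j=1}^N(zw)^j\Big|^2\,d\sigma(z)\,d\tau(w),
\end{aligned}
$$
where $\sigma$ and $\tau$ are the spectral measures of $a\Omega$ and $b\Omega$ for $U$.

As $N\to\infty$, the integrand tends boundedly to the indicator function of $\{zw=1\}$. The integral therefore tends to $\int\sigma(\{\bar w\})\,d\tau(w)$. Now $a\Omega$ lies in the reducing subspace $\Omega^\perp$, which contains no eigenvector. So $\sigma$ has no atoms, and the limit is zero.

Hence $\mu(\alpha^n(a)b)\to0$. For general $a$, apply this to $a-\mu(a)1$. ∎

**Remark (sharpness).** The range $m\le k$ cannot be replaced by $m<k$. Let $p$ be prime, and take $A=\mathbb C^p$ with the uniform state and the cyclic shift. Then $A'=A$, and $\Delta_n$ is the uniform measure on a $p$-point subset of $(\mathbb Z/p\mathbb Z)^2$. So $\Delta_n\le p\,(\mu\odot\tilde\mu)$, and (O) holds with $k=p$. The powers $\alpha^m$ with $1\le m<p$ are all ergodic, but the system is periodic and not strongly mixing.

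## 4. The disjointness theorems

The Lemma also gives the other general joining criteria of [D2], for an arbitrary group $G$ and without modular theory. Nothing in this section is needed for Theorem A.

A *joining* of $\mathbf A$ and $\mathbf B=(B,\nu,\beta)$ is a state on $A\odot B$ that has marginals $\mu$ and $\nu$ and is invariant under every $\alpha_g\odot\beta_g$. The systems are *disjoint* if $\mu\odot\nu$ is their only joining.

An *identity system* is one with trivial action. A system has *discrete spectrum* if its eigenvectors span a dense subspace of its GNS space. It is *compact* if every orbit in that space is totally bounded. Discrete spectrum implies compactness: a finite sum of eigenvectors has a bounded orbit in a finite-dimensional space, and the set of vectors with totally bounded orbit is closed.

**Theorem B** ([D2, Theorems 2.1, 2.7 and 2.8]).

1. *$\mathbf A$ is ergodic if and only if it is disjoint from all identity systems.*
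2. *If $\mathbf A$ is ergodic and disjoint from all ergodic compact systems, then it is weakly mixing.*
3. *If $\mathbf A$ is ergodic, $\mathbf B$ has discrete spectrum, and their only common eigenvalue is $1$, then they are disjoint. In particular, a weakly mixing system is disjoint from every system with discrete spectrum.*

In part 3, [D2] also assumes that $\mathbf B$ is ergodic, which is not needed. Step (i) below is the intertwiner argument of [D2], credited there to del Junco. Step (ii) uses the diagonal joining of [D1]. Applying the Lemma directly in the commutant removes the need for the modular conjugation, and for the theorem on compact subsystems cited in [D2].

*Proof.* Let $\Sigma$ be the set of eigenvalues of eigenvectors lying in $\Omega^\perp$. Weak mixing means $\Sigma=\emptyset$. Ergodicity is equivalent to $1\notin\Sigma$. Indeed, if $1\in\Sigma$, the Lemma gives a nonscalar fixed element of $A$. Conversely, such an element $a$ gives the nonzero fixed vector $(a-\mu(a)1)\Omega\in\Omega^\perp$.

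**(i)** *If $\mathbf B$ has discrete spectrum and has no eigenvalue in $\Sigma$, then $\mathbf A$ and $\mathbf B$ are disjoint.*

Let $\omega$ be a joining, and let $H_B,\Omega_B,V_g$ be the GNS data of $\mathbf B$. By Cauchy–Schwarz, $|\omega(a^*\otimes b)|\le\|a\Omega\|\,\|b\Omega_B\|$. So there is a contraction $Q:H_B\to H$ with
$$
\langle a\Omega,Qb\Omega_B\rangle=\omega(a^*\otimes b).
$$
Invariance of $\omega$ gives $U_gQ=QV_g$. If $y$ is an eigenvector of $V$, then the component of $Qy$ in $\Omega^\perp$ is either zero or an eigenvector with the same eigenvalue. By hypothesis it is zero. The eigenvectors span a dense subspace, so $Q$ has range in $\mathbb C\Omega$. Taking $a=1$ gives $Qb\Omega_B=\nu(b)\Omega$, and hence $\omega=\mu\odot\nu$.

**(ii)** *If $\chi\in\Sigma$, then there is a system $\mathbf B$ with discrete spectrum that is not disjoint from $\mathbf A$. It is an identity system if $\chi=1$, and it is ergodic if $\mathbf A$ is.*

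The Lemma gives a nonscalar $v\in A'$ with $U_gvU_g^*=\chi(g)v$. Let $B\subset A'$ be the von Neumann algebra generated by $v$ and $1$. Put $\nu=\tilde\mu|_B$ and $\beta_g(b)=U_gbU_g^*$. This is a system, and its action is trivial if $\chi=1$. It has discrete spectrum, because $\beta_g$ multiplies each word in $v$ and $v^*$ by a scalar.

If $\mathbf A$ is ergodic and $b\in B$ is fixed, then $b\Omega\in\mathbb C\Omega$ because $1\notin\Sigma$. So $b$ is a scalar, and $\mathbf B$ is ergodic.

Since $A$ and $B$ commute, $\omega(a\otimes b)=\langle\Omega,ab\Omega\rangle$ defines a joining. If it were the product state, then $(v-\nu(v)1)\Omega$ would be orthogonal to $A\Omega$, and $v$ would be a scalar. So the systems are not disjoint.

**Conclusion.** An identity system has discrete spectrum, with $1$ as its only eigenvalue. Hence (i) and (ii) give the two directions of part 1. Part 2 follows from (ii), and part 3 follows from (i). ∎
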